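\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\def\IE{{\mathbb E}}
\def\IP{{\mathbb P}}
\def\IZ{{\mathbb Z}}
\def\IR{{\mathbb R}}
\def\IL{{\mathbb L}}
\def\cA{{\cal A}}
\def\cC{{\cal C}}
\def\cE{{\cal E}}
\def\cN{{\cal N}}
\def\cT{{\cal T}}
\def\cV{{\cal V}}
\def\cW{{\cal W}}
\def\ov{\overline}
\def\wt{\widetilde}
\def\ve{\varepsilon}
\def\Bub{{\it Bub}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\addtocounter{section}{-1}

\title{\large\textbf{A SHORT PROOF OF THE UPPER BOUND ON EXCESS\\ DISCONNECTION BY RANDOM INTERLACEMENTS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sznitman bounded the probability that random interlacements on $\IZ^d$, $d\ge3$, at a strongly percolative level, cut off an atypically large fraction of a box from the boundary of the doubled box. His exponential rate is a constrained minimum of the Dirichlet energy. We give a short proof of this bound, in the sharp form that he obtained in a later article. The proof uses one grid of boxes. It needs no soft local times, no enlargement of obstacles and no resonance sets. We majorize the local levels of the interlacements with the potential of a few boxes, set this potential equal to a constant on the enclosed regions, and pass to the limit by compactness.
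\end{abstract}

\section{Introduction}

When the vacant set of random interlacements percolates, the fraction of sites of a large box that have no long vacant connection obeys a law of large numbers. Sznitman \cite{Excess} proved an upper bound on the probability of an upward deviation of this fraction, and sharpened it in \cite{Bubble}. The difficulty is that the excess can arise in two ways. The interlacements may be slightly denser throughout the box, or they may build thin walls around ``bubbles'' of arbitrary size and shape. This article gives an elementary proof that accounts for both.

\medskip
Let us state the result. Fix $d\ge3$. Write $\cV^u\subseteq\IZ^d$ for the vacant set at level $u$, $u_*$ for its percolation threshold, and $\ov u\in(0,u_*]$ for the threshold of strong percolation, defined in Section 1. Let $\theta_0(v)$ be the probability that the origin lies in no infinite component of $\cV^v$. Set $D=[-1,1]^d$ and $D_N=(ND)\cap\IZ^d$. Let $S_r$ be the set of sites of sup-norm $r$, and $\cC^u_r$ the component of $S_r$ in $\cV^u\cup S_r$. Throughout we fix
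\begin{equation}\label{0.1}
0<u<\ov u,\qquad \theta_0(u)\le\nu<1,
\end{equation}
and we study the event
\begin{equation}\label{0.2}
\cA_N=\{|D_N\setminus\cC^u_{2N}|\ge\nu\,|D_N|\}.
\end{equation}
For $w\in(u,\ov u]$, let $\theta^w$ be equal to $\theta_0$ on $[0,w)$ and to $1$ on $[w,\infty)$, and put
\begin{equation}\label{0.3}
J^w_{u,\nu}=\min\Big\{\frac1{2d}\int_{\IR^d}|\nabla\varphi|^2dz;\ \varphi\ge0,\ \varphi\in D^1(\IR^d),\ \frac1{|D|}\int_D\theta^w\big((\sqrt u+\varphi)^2\big)\,dz\ge\nu\Big\}.
\end{equation}
Here $D^1(\IR^d)$ consists of the locally integrable $\varphi$ such that $\nabla\varphi\in L^2$ and $\{|\varphi|>s\}$ has finite measure for every $s>0$. We prove in Theorem \ref{main} that
\begin{equation}\label{0.4}
\limsup_N\frac1{N^{d-2}}\log\IP[\cA_N]\le-J^w_{u,\nu}\quad\mbox{for every }w\in(u,\ov u].
\end{equation}

The main result of \cite{Excess}, Theorem 4.3 there, is \eqref{0.4} for $w=(\sqrt u+c_0(\sqrt{\ov u}-\sqrt u))^2$, with a constant $c_0\in(0,1)$ depending on $d$. Since $J^w_{u,\nu}$ is non-decreasing in $w$, the strongest case is $w=\ov u$. This is Theorem 5.1 of \cite{Bubble}. It matches the lower bound of \cite{Bulk}, \cite{C1}, because $\ov u=u_*$ by the work of Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira \cite{DGRST}. We do not use this equality to prove \eqref{0.4}. Our argument also allows any power of $N$ in place of the distance $2N$. This bears on a question of \cite{Excess} about the infinite cluster, see Remark \ref{rem}.

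\medskip
To our knowledge, \cite{Excess} and \cite{Bubble} contain the only earlier proofs. The first uses boxes of two sizes, the soft local times of \cite{PT} at both sizes, and the averaging and exponential estimates of \cite{Bulk}. It gives a cost to the bubbles through a multiscale construction, based on the method of enlargement of obstacles and on a theorem of Asselah and Schapira \cite{AS}. The second builds on the first, and adds the resonance sets of \cite{NS}.

\medskip
Our proof has three steps. We pave $\IZ^d$ with boxes of side $L$, a small power of $N$. The local level of a box is the number of visits that it receives per site.

First, the early visits to boxes at mutual distance of order $L^{d+4}$ are independent, up to a factor $1+o(1)$ per box (Lemma \ref{indep}). Union bounds and Hoeffding's inequality then control all local events, and no coupling is needed.

Second, we place a small uniform charge on some of the boxes, chosen by maximizing a quadratic function. Outside the charged boxes, the resulting potential $f$ is such that $(\sqrt u+f)^2$ essentially bounds the local levels from above. On the charged boxes the inequality is reversed. A single Chebyshev bound then shows that these boxes are few, and that $f$ costs its Dirichlet energy (Proposition \ref{cost}).

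Third, we truncate $f$ at a height close to $\sqrt{\ov u}-\sqrt u$, and we set it equal to this height on the bubbles. The truncated function already has this value on their walls, except at a few defective boxes. So the modification only creates jumps along a surface of area $o(N^{d-1})$, and these disappear in the scaling limit (Lemma \ref{compact}). The shape of the bubbles plays no role.

\medskip
Several ingredients come from earlier work, and we prove the versions that we need. Good boxes and their chaining are adapted from \cite{Disc}, and the definition of bubbles by exploration from outside follows \cite{NS}, \cite{Excess}. Lemma \ref{laplace} is a one-sided form of the Laplace transform formula used in \cite{LS}, \cite{Disc}, \cite{Bulk}. The estimate \eqref{entrance} is a quantitative variant of Proposition 1.5 in the arXiv version of \cite{Disc}. Making excursions almost independent by a wide separation of scales is familiar from \cite{DPRZ}. Obstacle problems for the local levels appear in \cite{Bulk}, \cite{Excess}, and the idea that a few boxes can carry a large potential is behind the use of \cite{AS} in \cite{Excess}. Lemma \ref{compact} is an elementary discrete case of Ambrosio's compactness theorem for special functions of bounded variation, see Chapter 4 of \cite{AFP}. What we believe to be new is the selection of boxes in the second step and the treatment of bubbles in the third.

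\medskip
Section 1 sets up the notation and proves the exponential bound and the near independence. Section 2 introduces good sites, and Section 3 constructs the potential. Section 4 fills the bubbles and proves \eqref{0.4}.

\medskip
The letters $c,C$ denote positive constants that depend only on $d$ and may vary from line to line. The phrase ``for large $N$'' and the symbol $o(\cdot)$ allow dependence on all fixed parameters.

\section{Notation, scales and two basic estimates}

This section lists the standard facts on which we rely and fixes the scales. It then proves the two probabilistic tools of the article, Lemmas \ref{laplace} and \ref{indep}.

\medskip
Distances and diameters refer to the sup-norm, and $B(x,r)$ is the closed ball of $\IZ^d$ for this norm. We write $\langle f,f'\rangle=\sum_zf(z)f'(z)$. Under $P_z$, $(X_j)_{j\ge0}$ is the discrete-time simple random walk started at $z$. We let $H_A$, respectively $\wt H_A$, be the first time $j\ge0$, respectively $j\ge1$, at which $X_j\in A$. The Green function is $g$, and $G\mu(y)=\sum_zg(y,z)\mu(z)$. A finite non-empty set $A$ has equilibrium measure $e_A(y)=1_A(y)P_y[\wt H_A=\infty]$, of total mass ${\rm cap}(A)$, and we set $\ov e_A=e_A/{\rm cap}(A)$. The following facts are classical, see Chapters 1 and 2 of \cite{Lawler}:
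\begin{align}
&g(y,z)\sim c\,|y-z|_2^{2-d}\mbox{ as }|y-z|_2\to\infty,\mbox{ and hence }G1_{B(x,r)}\le Cr^2\mbox{ for }r\ge1;\label{green}\\
&Ge_A(z)=P_z[H_A<\infty],\mbox{ and }{\rm cap}(A)\le Cr^{d-2}\mbox{ if }A\subseteq B(x,r),\ r\ge1;\label{equil}\\
&|\phi(y)-\phi(x)|\le C\,\tfrac rR\,\phi(x)\mbox{ for }y\in B(x,r),\ r\le cR,\mbox{ if $\phi\ge0$ is harmonic in }B(x,R).\label{harnack}
\end{align}
The last line combines Harnack's inequality with the difference estimate. Moreover,
\begin{equation}\label{ruin}
e_Q\ge c/r\mbox{ on the inner boundary of a box $Q$ of side $r$.}
\end{equation}
Indeed, by the gambler's ruin formula, the walk reaches distance $Cr$ in an outward direction before returning to $Q$ with probability at least $c/r$. From there it avoids $Q$ with probability at least $\frac12$, by \eqref{green} and \eqref{equil}.

\medskip
Random interlacements \cite{Annals} form a translation invariant Poisson cloud of doubly infinite trajectories with positive labels. For a finite set $A$, the labels of the trajectories that meet $A$ form a Poisson process of rate ${\rm cap}(A)$. Observed from their entrance in $A$, these trajectories are independent walks with initial law $\ov e_A$, independent of the labels. We let $\cN^v(z)$ be the number of visits to $z$ by trajectories with label at most $v$, so that $\cV^v=\{\cN^v=0\}$. {\it We order all visits, with no restriction on the label, first by label and then by time along the trajectory.}

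\medskip
For an integer $L\ge1$, let $\IL=L\IZ^d$, viewed as a graph in which $x\sim y$ when $|x-y|_2=L$. For $x\in\IL$ set
\[
B_x=\big(x+[-\tfrac L2,\tfrac L2)^d\big)\cap\IZ^d,\qquad Q_x=\bigcup_{y\in\IL\cap B(x,3L)}B_y .
\]
The boxes $B_x$ partition $\IZ^d$. A subset of $\IZ^d$ is called {\it large} if it is connected and has diameter at least $L/10$. As in (1.26) of \cite{Excess}, $\ov u$ is the supremum of the $s$ such that, for all $0<v'<v<s$ and $x\sim y$, each of the events
\begin{align}
&\mbox{$B_x\cap\cV^v$ contains a large set,}\label{exist}\\
&\mbox{each large subset of $B_x\cap\cV^v$ is connected in $Q_x\cap\cV^{v'}$ to each large subset of $B_y\cap\cV^v$}\label{unique}
\end{align}
fails with {\it negligible} probability. By this we mean a probability that decays faster than every power of $L$. One has $0<\ov u\le u_*<\infty$, see \cite{DRS}, \cite{Disc}, \cite{Annals}. The function $\theta_0$ is non-decreasing, and it is continuous on $[0,u_*)$ by \cite{Teix}. Therefore
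\begin{equation}\label{usc}
\mbox{$\theta^w$ is non-decreasing and upper semicontinuous, for $w\in(u,\ov u]$.}
\end{equation}
In particular the minimum in \eqref{0.3} exists. Indeed, by the Sobolev inequality and Rellich's theorem, a minimizing sequence has a subsequence that converges a.e.\ to a function in $D^1(\IR^d)$, with weakly converging gradients. The constraint passes to the limit by \eqref{usc} and the reverse Fatou lemma.

\medskip
From now on the scales are
\begin{equation}\label{scales}
L=\lfloor N^{\frac1{d(d+4)}}\rfloor,\qquad R=L^{d+4},\qquad n=L^{d+1},\qquad\kappa=L^{-5/2},\qquad m=\kappa L^d.
\end{equation}
Thus $R^d\le N$, $\kappa L^2\to0$ and $m\ge\sqrt L$. Negligible probabilities decay faster than every power of $N$. We split $\IL$ into the cosets of $3R\,\IZ^d$, which we call {\it classes}. Their number is
\begin{equation}\label{K}
K=(3R/L)^d\le3^dN/L^d.
\end{equation}
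Finally, we set $\ell^v_x=L^{-d}\langle\cN^v,1_{B_x}\rangle$ for $x\in\IL$, and we call $\ell_x=\ell^u_x$ the {\it local level} at $x$.

\begin{lemma}\label{laplace}
Let $v>0$. If $\mu:\IZ^d\to\IR$ has finite support and $F=\sqrt v+G\mu$ is positive, then
\begin{equation}\label{lap}
\IE\big[\exp\langle\cN^v,\mu/F\rangle\big]\le\exp\{\sqrt v\,\langle\mu,1\rangle\}.
\end{equation}
In addition,
\begin{equation}\label{conc}
\mbox{$\IP[\,|\ell^v_x-v|\ge\delta\,]$ is negligible for each fixed $\delta>0$.}
\end{equation}
\end{lemma}

\begin{proof}
The average of $F$ over the neighbors of $z$ is $F(z)-\mu(z)\le F(z)e^{-\mu(z)/F(z)}$. Hence $F(X_k)\exp\sum_{j<k}(\mu/F)(X_j)$ is a positive supermartingale. Since $F(X_k)\to\sqrt v$ by transience, Fatou's lemma gives
\[
E_z\Big[\exp\sum_{j\ge0}(\mu/F)(X_j)\Big]-1\le G\mu(z)/\sqrt v.
\]
Let $A$ be a finite set containing the support of $\mu$. By the exponential formula for Poisson processes, the left side of \eqref{lap} is at most $\exp\{\sqrt v\,\langle e_A,G\mu\rangle\}$. As $Ge_A=1$ on $A$, this is \eqref{lap}.

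Now take $\mu=\pm\kappa1_{B_x}$. Then $\langle\mu,1\rangle=\pm m$, and $F=\sqrt v+o(1)$ uniformly by \eqref{green}. Markov's inequality yields $\IP[\pm(\ell^v_x-v)\ge\delta]\le\exp\{-m(\delta/\sqrt v+o(1))\}$, which proves \eqref{conc}.
\end{proof}

An event or a random variable is {\it local at} $x\in\IL$ if it is determined by the sequence of positions of the first $n$ visits to $Q_x$.

\begin{lemma}\label{indep}
For large $N$ the following holds for all $k\ge1$. If $x_1,\dots,x_k$ are distinct sites of one class and the event $E_i$ is local at $x_i$ for each $i$, then
\begin{equation}\label{prod}
\IP\Big[\bigcap_{i=1}^kE_i\Big]\le e^{Ck/L}\prod_{i=1}^k\IP[E_i].
\end{equation}
\end{lemma}

\begin{proof}
Write $Q_i=Q_{x_i}$, $U_i=B(x_i,R)$ and $A=\bigcup_iQ_i$. We first estimate the entrance law in $A$. Fix $i$ and $z\notin\bigcup_jU_j$. Let $\phi(y)$ be the expected number of visits to $z$ by the walk started at $y$ and killed on $A\setminus Q_i$. This function is non-negative, harmonic in $U_i$, and zero on $A\setminus Q_i$. For $y\in Q_i$, reversal of paths, the strong Markov property and \eqref{harnack} give in turn
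\begin{align*}
P_z[H_A<\infty,X_{H_A}=y]&=E_y\Big[\sum_{j<\wt H_A}1\{X_j=z\}\Big]=\phi(y)-E_y\big[\phi(X_{\wt H_A});\wt H_A<\infty\big]\\
&=\phi(x_i)\big(1-P_y[\wt H_A<\infty,X_{\wt H_A}\in Q_i]+O(L/R)\big),
\end{align*}
with implicit constants depending only on $d$. The last probability differs from $P_y[\wt H_{Q_i}<\infty]$ by at most $\sup_{z'\notin U_i}P_{z'}[H_{Q_i}<\infty]\le CL/R$. So the parenthesis equals $e_{Q_i}(y)+O(L/R)$. By \eqref{ruin},
\begin{equation}\label{entrance}
P_z[H_A<\infty,X_{H_A}=y]=\phi(x_i)\,e_{Q_i}(y)\big(1+O(L^2/R)\big)\quad\mbox{for }y\in Q_i,
\end{equation}
both sides being zero unless $y$ is on the inner boundary of $Q_i$.

Consider the successive excursions of the trajectories from an entrance in some $Q_i$ to the next exit from $U_i$. List them in order as $W_1,W_2,\dots$, and let $I_j$ be the index of the box where $W_j$ starts. Let $\pi_i$ be the law of the walk started from $\ov e_{Q_i}$ and stopped on exiting $U_i$. We may observe the trajectories from their entrance in a box that contains all the $U_i$ in its interior. Then each of them starts outside $\bigcup_iU_i$, and each excursion ends outside this set. Hence, given $W_1,\dots,W_{j-1}$, the law of the starting point of $W_j$ is a non-negative linear combination of the entrance measures $P_z[H_A<\infty,X_{H_A}=\cdot\,]$, $z\notin\bigcup_iU_i$. By \eqref{entrance} and the strong Markov property, for every path $\sigma$,
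\begin{equation}\label{onestep}
e^{-\delta}\pi_{I_j}(\sigma)\le\IP[W_j=\sigma\,|\,W_1,\dots,W_{j-1},I_j]\le e^{\delta}\pi_{I_j}(\sigma),\qquad\delta=CL^2/R.
\end{equation}

Fix paths $\sigma_{i,r}$ with $\pi_i(\sigma_{i,r})>0$, for $i\le k$ and $r\le n$. Let $E'_i$ be the event that the first $n$ excursions from $Q_i$ are $\sigma_{i,1},\dots,\sigma_{i,n}$. If $W_j$ is the $r$-th excursion from $Q_i$ and $r\le n$, set $\chi_j=e^{-\delta}1\{W_j=\sigma_{i,r}\}/\pi_i(\sigma_{i,r})$. Otherwise set $\chi_j=1$. The pair $(i,r)$ is determined by the conditioning in \eqref{onestep}, so $\chi_1\cdots\chi_j$ is a non-negative supermartingale. Every box has infinitely many excursions, and Fatou's lemma gives
\[
\IP\Big[\bigcap_iE'_i\Big]\le e^{\delta nk}\prod_{i,r}\pi_i(\sigma_{i,r}).
\]
The lower bound in \eqref{onestep}, applied to the single box $Q_i$, gives $\IP[E'_i]\ge e^{-\delta n}\prod_r\pi_i(\sigma_{i,r})$. As $\delta n=C/L$, this proves \eqref{prod} for the events $E'_i$. The first $n$ excursions from $Q_i$ contain the first $n$ visits to $Q_i$. So $E_i$ is a.s.\ a countable disjoint union of events of the form $E'_i$, and \eqref{prod} follows by summation.
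\end{proof}

\section{Good sites: passing to the coarse lattice}

Here we reduce connections in $\cV^u$ to paths in $\IL$ along which the local levels are not too high. To obtain local events, we measure time in each box by the number of visits that it has received.

\medskip
Fix an integer $b\ge2$ and $\ve>0$. Let $\gamma$ be the largest multiple of $\ve$ with $\gamma+\ve<\ov u$, so that $\gamma+2\ve\ge\ov u$. We take $\ve$ so small that
\begin{equation}\label{a}
a=\frac{\sqrt\gamma}{1+2\ve}-\sqrt u>0,
\end{equation}
and we set $\Upsilon=\{\ve,2\ve,\dots,\gamma\}$. We work in
\begin{equation}\label{Lambda}
\Lambda=\IL\cap B(0,2N^b),\quad\mbox{which has at most $N^{bd}$ sites for large $N$.}
\end{equation}

For $x\in\IL$ and $v>0$, let $\cW^v_x$ be the set of sites of $\IZ^d$ that are still unvisited just after the $\lceil vL^d\rceil$-th visit to $B_x$. This set decreases with $v$, and for every $v'>0$,
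\begin{equation}\label{clock}
\ell^{v'}_x<v\ \Longrightarrow\ \cW^v_x\subseteq\cV^{v'},\qquad\qquad\ell^{v'}_x\ge v\ \Longrightarrow\ \cV^{v'}\subseteq\cW^v_x.
\end{equation}
By \eqref{conc}, for fixed $0<v'<v<v''$,
\begin{equation}\label{sandwich}
\cV^{v''}\subseteq\cW^v_x\subseteq\cV^{v'}\mbox{ outside an event of negligible probability.}
\end{equation}
We call $x\in\IL$ {\it good} if it has the following three properties, and {\it bad} otherwise:
\begin{itemize}
\item[i)] the first $n$ visits to $Q_x$ include at least $\ov uL^d$ visits to $B_x$, and to each $B_y$ with $y\sim x$;
\item[ii)] $B_x\cap\cW_x^{\gamma+\ve}$ contains a large set;
\item[iii)] for all $v\in\Upsilon$ and $y\sim x$, each large subset of $B_x\cap\cW_x^{v+\ve}$ is connected in $Q_x\cap\cW^v_x$ to each large subset of $B_y\cap\cW_y^{v+\ve}$.
\end{itemize}
Let $\Gamma_\omega$ be the random set of bad sites of $\Lambda$. For $v\in\Upsilon$ put
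\begin{equation}\label{xi}
\xi^v_x=1\{\mbox{$x$ is good and belongs to no large subset of $B_x\cap\cW^{v+\ve}_x$}\}.
\end{equation}
When i) holds, the first $n$ visits to $Q_x$ determine $Q_x\cap\cW^v_y$ for all $v\le\ov u$ and all $y$ equal or adjacent to $x$. Thus the event that $x$ is good, and the variables $\xi^v_x$, are local at $x$.

\begin{lemma}\label{good}
For large $N$, one has $\IE[\xi^v_x]\le\theta_0(v+2\ve)+\ve$ for all $v\in\Upsilon$ and $x\in\IL$, and
\begin{equation}\label{fewbad}
\IP[\,|\Gamma_\omega|>KN^{d-2}]\le(2/N)^{N^{d-2}}.
\end{equation}
\end{lemma}

\begin{proof}
If $x$ lies in an infinite component of $\cV^{v+2\ve}$, then its component in $B_x\cap\cV^{v+2\ve}$ reaches the inner boundary of $B_x$, and is large. The first claim thus follows from \eqref{sandwich}.

Next we check that $x$ is bad with negligible probability. For large $N$, property i) holds as soon as $\ell^{\ov u+1}_y\in[\ov u,\ov u+2]$ for the $7^d$ boxes $B_y\subseteq Q_x$, since $7^d(\ov u+2)L^d\le n$. So \eqref{conc} applies. Property ii) follows from \eqref{sandwich} and from \eqref{exist} at a level in $(\gamma+\ve,\ov u)$. For iii), \eqref{sandwich} lets us assume that $\cW^{v+\ve}_x\cup\cW^{v+\ve}_y\subseteq\cV^{v+2\ve/3}$ and $\cV^{v+\ve/3}\subseteq\cW^v_x$. We then use \eqref{unique} at these two levels.

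Hence $\IP[x\mbox{ is bad}]\le N^{-bd-1}$ for large $N$. If $|\Gamma_\omega|>KN^{d-2}$, some class contains $k=N^{d-2}$ bad sites of $\Lambda$. By Lemma \ref{indep} this has probability at most $|\Lambda|^k(2N^{-bd-1})^k\le(2/N)^k$.
\end{proof}

\begin{lemma}\label{chain}
Let $x_0,\dots,x_k$, with $k\ge1$, be a path of good sites in $\IL$ whose local levels are less than $\gamma$. If $\ell_{x_0}<v$ and $\xi^v_{x_0}=0$ for some $v\in\Upsilon$, then $x_0$ is connected to $B_{x_k}$ in $\cV^u$.
\end{lemma}

\begin{proof}
There is a large set $A_0\subseteq B_{x_0}\cap\cW^{v+\ve}_{x_0}$ containing $x_0$. For $i\ge1$, ii) provides a large set $A_i\subseteq B_{x_i}\cap\cW_{x_i}^{\gamma+\ve}$. By iii), $A_0$ is connected to $A_1$ in $\cW^v_{x_0}$, and $A_i$ is connected to $A_{i+1}$ in $\cW^\gamma_{x_i}$ for $1\le i<k$. All these sets lie in $\cV^u$ by \eqref{clock}.
\end{proof}

\section{On the cost of high local levels}

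The aim of this section is Proposition \ref{cost}, which bounds the local levels by means of a random potential and controls the energy of that potential. Percolation plays no part in it.

\medskip
For $\Sigma\subseteq\Lambda$, define a charge on $\IZ^d$, its averaged potential on $\IL$, and its energy by
\begin{equation}\label{f}
\mu_\Sigma=\kappa\sum_{x\in\Sigma}1_{B_x},\qquad f_\Sigma(x)=L^{-d}\langle1_{B_x},G\mu_\Sigma\rangle,\qquad\cE(\Sigma)=\langle\mu_\Sigma,G\mu_\Sigma\rangle=m\sum_{x\in\Sigma}f_\Sigma(x).
\end{equation}
By summation by parts, the squared increments of $G\mu_\Sigma$ along the unoriented edges of $\IZ^d$ add up to $2d\,\cE(\Sigma)$. For a coordinate vector $e$, the Cauchy--Schwarz inequality gives
\[
\big(f_\Sigma(x+Le)-f_\Sigma(x)\big)^2\le L^{1-d}\sum_{z\in B_x}\sum_{j=0}^{L-1}\big(G\mu_\Sigma(z+(j+1)e)-G\mu_\Sigma(z+je)\big)^2.
\]
When we sum over $x$ and $e$, each edge of $\IZ^d$ appears $L$ times. Therefore
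\begin{equation}\label{energy}
\sum_{\{x,y\}\ {\rm edge\ of}\ \IL}\big(f_\Sigma(y)-f_\Sigma(x)\big)^2\le2d\,L^{2-d}\,\cE(\Sigma).
\end{equation}

\begin{proposition}\label{cost}
For large $N$ there is a random set $\Sigma_\omega\subseteq\Lambda$ such that
\begin{align}
&\ell_x\le(1+2\ve)^2\big(\sqrt u+f_{\Sigma_\omega}(x)\big)^2\quad\mbox{for all }x\in\Lambda\setminus\Sigma_\omega,\label{major}\\
&\IE\big[N^{|\Sigma_\omega|}\,e^{\cE(\Sigma_\omega)}\big]\le3.\label{moment}
\end{align}
\end{proposition}

\begin{proof}
Let $\ov g(x,y)=\kappa L^{-d}\langle1_{B_x},G1_{B_y}\rangle$. This kernel is symmetric, $f_\Sigma(x)=\sum_{y\in\Sigma}\ov g(x,y)$, and $\ov g(x,x)\le C\kappa L^2=o(1)$. Put $\psi_x=\sqrt{\ell_x}/(1+\ve)-\sqrt u$. Let $\Sigma_\omega$ be the first subset of $\Lambda$, in a fixed order, that maximizes
\[
\Phi(\Sigma)=\sum_{x\in\Sigma}\Big(\psi_x-\frac12\,\ov g(x,x)\Big)-\frac12\sum_{x,y\in\Sigma}\ov g(x,y).
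\]
For $x\in\Sigma$ one has $\Phi(\Sigma)-\Phi(\Sigma\setminus\{x\})=\psi_x-f_\Sigma(x)$. Comparing $\Sigma_\omega$ with the sets obtained by removing or adding one site, we find
\begin{equation}\label{optimal}
\psi_x\ge f_{\Sigma_\omega}(x)\mbox{ on }\Sigma_\omega,\qquad\psi_x\le f_{\Sigma_\omega}(x)+\ov g(x,x)\mbox{ on }\Lambda\setminus\Sigma_\omega.
\end{equation}
The second inequality gives \eqref{major} for large $N$.

To prove \eqref{moment}, fix $\Sigma\subseteq\Lambda$ and set $F=\sqrt u+G\mu_\Sigma$. Let $z,z'\in B_x$. By \eqref{green}, the sites within distance $L^{6/5}$ of $z$ contribute at most $C\kappa L^{12/5}=o(1)$ to $G\mu_\Sigma(z)$. For large $N$, all other sites $y$ satisfy $g(z,y)\le(1+\ve)g(z',y)$, again by \eqref{green}. So $F(z)\le(1+\ve)F(z')$ for large $N$, uniformly in $\Sigma$ and $x$. Averaging over $z'$ gives
\[
F\le(1+\ve)\big(\sqrt u+f_\Sigma(x)\big)\quad\mbox{on }B_x.
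\]
On the event $\{\Sigma_\omega=\Sigma\}$, the first inequality of \eqref{optimal} says that $\ell_x\ge(1+\ve)^2(\sqrt u+f_\Sigma(x))^2$ for $x\in\Sigma$. On this event we therefore have
\[
\langle\cN^u,\mu_\Sigma/F\rangle\ge(1+\ve)\,m\sum_{x\in\Sigma}\big(\sqrt u+f_\Sigma(x)\big)\ge(1+\ve)\sqrt u\,m|\Sigma|+\cE(\Sigma).
\]
Since $\langle\mu_\Sigma,1\rangle=m|\Sigma|$, Markov's inequality and \eqref{lap} yield
\[
\IP[\Sigma_\omega=\Sigma]\le\exp\{-\cE(\Sigma)-\ve\sqrt u\,m|\Sigma|\}.
\]
Summing over $\Sigma$, we bound the expectation in \eqref{moment} by $(1+Ne^{-\ve\sqrt u\,m})^{|\Lambda|}$. This tends to $1$, because $m\ge\sqrt L$ and $|\Lambda|\le N^{bd}$.
\end{proof}

\section{Filling the bubbles: the upper bound}

We now prove \eqref{0.4}, for an event larger than $\cA_N$. Proposition \ref{fill} turns a lower bound on its probability into a discrete test function for \eqref{0.3}. Lemma \ref{compact} takes the scaling limit, and Theorem \ref{main} follows.

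\medskip
Call $z\in\IZ^d$ {\it trapped} if no path in $\cV^u$ joins $z$ to a site at distance $N^b$ from $z$, and set
\begin{equation}\label{T}
\cT_N=\{\mbox{at least $\nu|D_N|$ sites of $D_N$ are trapped}\}.
\end{equation}
Since $b\ge2$, we have $\cA_N\subseteq\cT_N$ for $N\ge3$. We write $\Lambda_0=\IL\cap B(0,N+L)$.

\begin{proposition}\label{fill}
Let $t>0$. If $N$ is large and $\IP[\cT_N]\ge e^{-tN^{d-2}}$, then there are a function $h:\IL\to[0,\sqrt{\ov u}\,]$, with $|x|_2^{d-2}h(x)$ bounded in $x$, and a set $\Delta$ of edges of $\IL$, such that
\begin{align}
&|\Delta|\le CL^{-1}(N/L)^{d-1},\label{h1}\\
&\sum_{{\rm edges}\ \{x,y\}\notin\Delta}\big(h(y)-h(x)\big)^2\le2d\,(t+\ve)(N/L)^{d-2},\label{h2}\\
&\frac1{|\Lambda_0|}\sum_{x\in\Lambda_0}\theta^{\ov u}\big((1+2\ve)^2(\sqrt u+h(x))^2+3\ve\big)\ge\nu-3\ve.\label{h3}
\end{align}
\end{proposition}

\begin{proof}
{\it Step 1: fixing the random sets.} On $\cT_N$, one of the $L^d$ cosets of $\IL$ in $\IZ^d$ contains at least $\nu|D_N|/L^d$ trapped sites of $D_N$. Moreover $|\Lambda_0|\sim|D_N|/L^d$. By translation invariance, for large $N$, the event
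\[
\cT'_N=\{\mbox{at least $(\nu-\ve)|\Lambda_0|$ sites of $\Lambda_0$ are trapped}\}
\]
has probability at least $L^{-d}e^{-tN^{d-2}}$. Call a pair $(\Sigma,\Gamma)$ of subsets of $\Lambda$ {\it admissible} if
\[
|\Sigma|\le N^{d-2},\qquad\cE(\Sigma)\le(t+\ve)N^{d-2},\qquad|\Gamma|\le KN^{d-2}.
\]
By \eqref{moment} and \eqref{fewbad}, the probability that $(\Sigma_\omega,\Gamma_\omega)$ is not admissible is at most
\[
3N^{-N^{d-2}}+3e^{-(t+\ve)N^{d-2}}+(2/N)^{N^{d-2}}=o\big(L^{-d}e^{-tN^{d-2}}\big).
\]
By \eqref{K}, admissible pairs satisfy
\begin{equation}\label{defects}
|\Sigma|+|\Gamma|\le CN^{d-1}/L^d,
\end{equation}
so their number is at most $\exp\{CbN^{d-1}L^{-d}\log N\}=\exp\{o(N^{d-1})\}$. We can thus fix an admissible pair such that
\begin{equation}\label{E}
E=\cT'_N\cap\{\Sigma_\omega=\Sigma,\ \Gamma_\omega=\Gamma\}\quad\mbox{satisfies}\quad\IP[E]\ge\exp\{-o(N^{d-1})\}.
\end{equation}

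\smallskip\noindent
{\it Step 2: filling the bubbles.} Call a site {\it closed} if it lies in $\Sigma\cup\Gamma$, or if it lies in $\Lambda$ and $f_\Sigma\ge a$ there, with $a$ as in \eqref{a}. Let $\Bub$ be the set of $x\in\Lambda$ such that every path in $\IL$ from $x$ to $\IL\setminus\Lambda$ contains a closed site, possibly $x$ itself. Define the deterministic function
\begin{equation}\label{h}
h=a\ \mbox{ on }\Bub,\qquad h=f_\Sigma\wedge a\ \mbox{ on }\IL\setminus\Bub.
\end{equation}
It has the required decay by \eqref{green}. Let $\Delta$ be the set of edges with an endpoint in $\Sigma\cup\Gamma$. Then \eqref{h1} follows from \eqref{defects}. We claim that
\begin{equation}\label{contract}
|h(y)-h(x)|\le|f_\Sigma(y)-f_\Sigma(x)|\quad\mbox{for every edge }\{x,y\}\notin\Delta.
\end{equation}
This is clear if both endpoints lie in $\Bub$, or if neither does. If $x\in\Bub$ and $y\notin\Bub$, then $x$ must be closed. As $x\notin\Sigma\cup\Gamma$, we have $f_\Sigma(x)\ge a$. So $h=f_\Sigma\wedge a$ at both endpoints, and \eqref{contract} holds again. Now \eqref{h2} follows from \eqref{contract} and \eqref{energy}.

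\smallskip\noindent
{\it Step 3: counting trapped sites.} Write $\lambda(x)=(1+2\ve)^2(\sqrt u+h(x))^2$. By \eqref{a}, $\lambda=\gamma$ on $\Bub$. A site $x\in\Lambda\setminus\Bub$ is not closed, so $h(x)=f_\Sigma(x)<a$ and $\lambda(x)<\gamma$. For such $x$, let $v(x)$ be the smallest element of $\Upsilon$ greater than $\lambda(x)$. Then $v(x)\le\lambda(x)+\ve$, and by \eqref{major},
\begin{equation}\label{open}
\mbox{on $E$, each $x\in\Lambda\setminus\Bub$ is good and has $\ell_x\le\lambda(x)<v(x)\le\gamma$.}
\end{equation}
For $x\in\Lambda_0$, set $\zeta_x=1$ if $x\in\Bub$, and $\zeta_x=\xi_x^{v(x)}$ otherwise. Each $\zeta_x$ is local at $x$. Lemma \ref{good} and the inequality $\gamma+2\ve\ge\ov u$ give
\begin{equation}\label{mean}
\IE[\zeta_x]\le\theta^{\ov u}(\lambda(x)+3\ve)+\ve.
\end{equation}

Suppose that $E$ occurs and that $\zeta_x=0$. Then $x\notin\Bub$, so a path without closed sites joins $x$ to $\IL\setminus\Lambda$. Stop it just before it first leaves $\Lambda$. The stopped path lies in $\Lambda\setminus\Bub$ and ends at a site of norm greater than $2N^b-L$. By \eqref{open} and Lemma \ref{chain}, $x$ is not trapped. Hence
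\begin{equation}\label{count}
\sum_{x\in\Lambda_0}\zeta_x\ge(\nu-\ve)|\Lambda_0|\quad\mbox{on }E.
\end{equation}

Each class meets $\Lambda_0$ in some number $k\ge c(N/R)^d\ge cN^{d-1}$ of sites. By Lemma \ref{indep}, the joint law of the corresponding $\zeta_x$ is at most $e^{Ck/L}$ times the product of its marginals. By Hoeffding's inequality, their sum exceeds its mean by $\ve k$ or more with probability at most $e^{Ck/L-2\ve^2k}$. Taking a union over the classes, we get for large $N$
\[
\IP\Big[\sum_{x\in\Lambda_0}(\zeta_x-\IE[\zeta_x])\ge\ve|\Lambda_0|\Big]\le Ke^{-c\ve^2N^{d-1}}<\IP[E],
\]
where the last inequality uses \eqref{E}. Together with \eqref{count}, this forces $\sum_{x\in\Lambda_0}\IE[\zeta_x]\ge(\nu-2\ve)|\Lambda_0|$. By \eqref{mean}, we obtain \eqref{h3}.
\end{proof}

The next lemma shows that the edges of $\Delta$ do not matter in the limit. We write $p=\frac{2d}{d-2}$.

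\begin{lemma}\label{compact}
Let $M,s<\infty$, and let $\eta_k>0$ tend to $0$. Let $h_k:\IZ^d\to[0,M]$ belong to $\ell^p(\IZ^d)$, and let $\Delta_k$ be sets of edges of $\IZ^d$ such that
\[
\eta_k^{d-1}|\Delta_k|\to0,\qquad\limsup_k\ \eta_k^{d-2}\sum_{{\rm edges}\ \{x,y\}\notin\Delta_k}\big(h_k(y)-h_k(x)\big)^2\le s.
\]
Let $\varphi_k$ be equal to $h_k(x)$ on $\eta_k(x+[-\frac12,\frac12)^d)$, for each $x\in\IZ^d$. Then a subsequence of $(\varphi_k)$ converges a.e.\ to some $\varphi\in D^1(\IR^d)$ with $\int|\nabla\varphi|^2dz\le s$.
\end{lemma}

\begin{proof}
Let $V_k$ be the vector field with components $(\varphi_k(\cdot+\eta_ke_i)-\varphi_k)/\eta_k$, $1\le i\le d$. Write $V_k=V'_k+V''_k$, where $V''_k$ collects the contributions of the edges in $\Delta_k$. By assumption,
\[
\limsup_k\|V'_k\|_2^2\le s,\qquad\|V''_k\|_1\le M\eta_k^{d-1}|\Delta_k|\to0.
\]
In particular $(V_k)$ is bounded in $L^1$ on every ball. So the uniformly bounded step functions $\varphi_k$ have uniformly bounded total variation on every ball. By the compact embedding of $BV$ in $L^1$ on balls (Theorem 3.23 of \cite{AFP}), a subsequence converges in $L^1_{\rm loc}$ and a.e.\ to some $\varphi$. Moving the difference quotients onto a test function shows that, along this subsequence, $V_k\to\nabla\varphi$ in the sense of distributions. The same is then true of $V'_k$, and so $\|\nabla\varphi\|_2^2\le s$.

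It remains to check the decay of $\varphi$. The isoperimetric inequality on $\IZ^d$, in functional form, states that $\|H\|_{d/(d-1)}\le C\sum_{\{x,y\}}|H(y)-H(x)|$ when $H\ge0$ tends to $0$ at infinity, the sum being over all edges. Apply it to $H=h_k^q$ with $q=\frac{2(d-1)}{d-2}$, and note that $\frac{qd}{d-1}=2(q-1)=p$. For edges outside $\Delta_k$, use $|\alpha^q-\beta^q|\le q(\alpha^{q-1}+\beta^{q-1})|\alpha-\beta|$ and the Cauchy--Schwarz inequality. After multiplication by $\eta_k^{d-1}$, we find that the finite numbers $Y_k=\int\varphi_k^p\,dz$ satisfy
\[
Y_k^{\frac{d-1}d}\le C\,Y_k^{1/2}\,\|V'_k\|_2+CM^q\eta_k^{d-1}|\Delta_k|.
\]
Since $\frac{d-1}d>\frac12$, they are bounded. By Fatou's lemma $\varphi\in L^p$, and thus $\varphi\in D^1(\IR^d)$.
\end{proof}

\begin{theorem}\label{main}
Let $0<u<\ov u$ and $\theta_0(u)\le\nu<1$. For every integer $b\ge2$,
\begin{equation}\label{final}
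\limsup_N\frac1{N^{d-2}}\log\IP[\cA_N]\le\limsup_N\frac1{N^{d-2}}\log\IP[\cT_N]\le-J^{\ov u}_{u,\nu}.
\end{equation}
In particular \eqref{0.4} holds.
\end{theorem}

\begin{proof}
Let $t>0$ be such that $\IP[\cT_N]\ge e^{-tN^{d-2}}$ for infinitely many $N$. To prove \eqref{final}, it suffices to show that $J^{\ov u}_{u,\nu}\le t$.

Take $\ve_k\to0$. For each $k$, apply Proposition \ref{fill} with $\ve=\ve_k$ and some $N=N_k\ge k$. Let $L_k$ be the corresponding value of $L$, put $\eta_k=L_k/N_k$, and let $h_k(x)=h(L_kx)$ for $x\in\IZ^d$. By \eqref{h1} and \eqref{h2}, Lemma \ref{compact} applies with $s=2dt$. After passing to a subsequence, the step functions $\varphi_k$ converge a.e.\ to some $\varphi\ge0$ in $D^1(\IR^d)$ with $\frac1{2d}\int|\nabla\varphi|^2dz\le t$.

The left side of \eqref{h3} is the average of the $[0,1]$-valued function
\[
\Theta_k=\theta^{\ov u}\big((1+2\ve_k)^2(\sqrt u+\varphi_k)^2+3\ve_k\big)
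\]
over a cube whose symmetric difference with $D$ has measure tending to $0$. By \eqref{usc} and the reverse Fatou lemma,
\[
\frac1{|D|}\int_D\theta^{\ov u}\big((\sqrt u+\varphi)^2\big)\,dz\ge\limsup_k\frac1{|D|}\int_D\Theta_k\,dz\ge\nu.
\]
Thus $\varphi$ satisfies the constraint in \eqref{0.3} with $w=\ov u$, and $J^{\ov u}_{u,\nu}\le t$.

Finally, for $w\in(u,\ov u]$ we have $\theta^w\ge\theta^{\ov u}$. Hence $J^w_{u,\nu}\le J^{\ov u}_{u,\nu}$, and \eqref{0.4} follows.
\end{proof}

\begin{remark}\label{rem}\rm
The last remark of \cite{Excess} asks whether $\cC^u_{2N}$ may be replaced by the infinite cluster $\cC^u_\infty$ of $\cV^u$, and the question is left open in \cite{Bubble}. Suppose, in addition to \eqref{0.1}, that for some $\alpha>0$ and all large $r$,
\begin{equation}\label{nlf}
\IP[\mbox{the component of $0$ in $\cV^u$ is finite and meets $S_r$}]\le e^{-r^\alpha}.
\end{equation}
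This holds by definition when $u$ is below the threshold $\widehat u$ of (1.31) in \cite{Excess}. Then, for large $N$,
\[
\IP\big[\,|D_N\setminus\cC^u_\infty|\ge\nu|D_N|\,\big]\le\IP[\cT_N]+|D_N|\,e^{-N^{b\alpha}}.
\]
Choosing $b>(d-2)/\alpha$ in Theorem \ref{main}, we obtain under \eqref{nlf} that
\[
\limsup_N\frac1{N^{d-2}}\log\IP\big[\,|D_N\setminus\cC^u_\infty|\ge\nu|D_N|\,\big]\le-J^{\ov u}_{u,\nu}.
\]
\end{remark}

\end{document}
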